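\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Fabry's Theorem and Row Sequences of Pad\'e-orthogonal Approximants for Regular Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Fabry's ratio theorem, and Suetin's extension of it to the rows of the Pad\'e table, are known for orthogonal expansions whose polynomials have Szeg\H{o} asymptotics. We remove that assumption. The first row of Pad\'e-orthogonal approximants locates a singularity for \emph{every} regular measure, on compact sets that need not be connected. Suetin's theorem holds for regular measures under a stability condition, which is automatic under ratio asymptotics and for real functions on an interval. An example shows that this condition cannot be omitted. The main tool is an analogue of M. Riesz's lemma on the remainders of a power series.

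\section*{Keywords}
Pad\'e approximants, orthogonal polynomials, regular measures, Fabry's theorem, inverse problems

\section*{MSC}
Primary 30E10, 41A27; Secondary 30B40, 41A21, 42C05.

\section{Introduction}

Let $E\subset\C$ be a compact set of positive capacity whose complement is connected and regular for the Dirichlet problem. The set $E$ may be disconnected. Let $g$ be the Green function of the complement with pole at infinity, extended by $0$ on $E$, and put $D_\rho:=\{g<\log\rho\}$ for $\rho>1$. When $\overline\C\setminus E$ is simply connected, $g=\log|\Phi|$, where $\Phi$ is the exterior conformal map with $\Phi(\infty)=\infty$, $\Phi'(\infty)>0$.

Let $\mu$ be a finite positive measure with infinite support in $E$, and let $p_n(z)=\kappa_nz^n+\cdots$, $\kappa_n>0$, be its orthonormal polynomials. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(\mu)$, and $\Pi_n$ for the orthogonal projection onto the space $\mathcal P_n$ of polynomials of degree at most $n$. The functions holomorphic near $E$ form the class $\mathcal H(E)$. For $F\in\mathcal H(E)$ we put $F_n:=\langle F,p_n\rangle$.

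\begin{definition}
An $(n,m)$ \emph{Pad\'e-orthogonal approximant} of $F\in\mathcal H(E)$ is a quotient $[n/m]_F^\mu=P_{n,m}/Q_{n,m}$, where $P_{n,m}\in\mathcal P_n$, $Q_{n,m}\in\mathcal P_m$ is monic, and
\[
\Pi_{n+m}(Q_{n,m}F-P_{n,m})=0 .
\]
If there are several solutions, we fix any one of them.
\end{definition}

The inverse problem asks what the limits of the poles of a row ($m$ fixed, $n\to\infty$) reveal about $F$. For Taylor series they are singularities. This is Fabry's theorem \cite{Fab} when $m=1$ and Suetin's theorem \cite{Sue} in general; see also Gonchar \cite{Gon}. Buslaev \cite{Bus06,Bus09} obtained analogues for measures satisfying Szeg\H{o}'s condition.

Bosuwan, L\'opez Lagomasino and Saff \cite{BLS} treated sets $E$ with simply connected complement for which $\Phi^{-1}$ extends continuously to the unit circle. For such sets they consider the class $\mathcal R(E)$ of measures with $p_{n+1}/p_n\to\Phi$ locally uniformly off $E$, and the smaller class $\mathcal S(E)$ of measures with strong (Szeg\H{o}) asymptotics. Their direct theorem holds in $\mathcal R(E)$, but their inverse theorems require $\mathcal S(E)$. The inverse results in \cite{BL15}, and in \cite{BL18} for a modified construction, allow wider classes of measures. In exchange they assume that the poles converge geometrically, which confines them to polar singularities.

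The natural class for the problem is the much larger class $\Reg(E)$ of \emph{regular} measures, defined by $\kappa_n^{1/n}\to1/\operatorname{cap}E$. Our aim is to prove inverse theorems in this class, with no assumption on the rate of convergence. The earlier proofs use strong asymptotics to pass to a power series, and that reduction is not available here. Our argument does not use the theorems of Fabry and Suetin, and gives new proofs of both.

Let $\rho_m(F)$ be the supremum of those $\rho$ for which $F$ extends to $D_\rho$ meromorphically with at most $m$ poles, counting multiplicities. If $F$ is meromorphic in $D_\rho$ and $\lambda\in\partial D_\rho$, we call $\lambda$ a \emph{singularity} of $F$ when no function holomorphic in a neighborhood $U$ of $\lambda$ equals $F$ on $U\cap D_\rho$. We use the following standard facts for $\mu\in\Reg(E)$ (see \cite[Chapter 3 and Section 6.6]{ST} and \cite{Ran}):
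\begin{equation}\label{BM}
|P(z)|\le e^{ng(z)+o(n)}\|P\|\quad\text{uniformly in }P\in\mathcal P_n,\ z\in\C;
\end{equation}
moreover $\limsup|F_n|^{1/n}=1/\rho_0(F)$, and $\Pi_nF\to F$ locally uniformly in $D_{\rho_0(F)}$.

Regularity will suffice for the first row. For higher rows it does not.

\begin{example}\label{ex}
Let $E=[-2,-1]\cup[1,2]$, and let $\mu$ be $z^{-2}$ times the equilibrium measure of $E$. This measure is regular. Take any $w\notin E\cup\{0,\pm3\}$ and
\[
F(z)=\frac1z+\frac{z+w}{z^2-9}.
\]
For $Q=z^2+az+b$, up to an element of $\mathcal P_1$,
\[
QF=\frac bz+\frac{(aw+b+9)z}{z^2-9}+\frac{9a+w(b+9)}{z^2-9}.
\]
Let $k$ be the odd one of the numbers $n+1,n+2$. By parity, the equations for $Q_{n,2}$ are
\[
9a+w(b+9)=0,\qquad b\,\langle 1/z,p_k\rangle+(aw+b+9)\,\langle z/(z^2-9),p_k\rangle=0 .
\]
Here $p_{2j+1}(z)=z\,t_j(z^2)$, where $t_j$ are the orthonormal Chebyshev polynomials of $[1,4]$. The two inner products are therefore Chebyshev coefficients of $1/x$ and $1/(x-9)$, and the second is geometrically smaller than the first. Hence $Q_{n,2}\to z(z-w)$, although $F$ is holomorphic at $w$.
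\end{example}

The results are stated in Section 2. Theorem \ref{riesz}, of direct type, is proved in Section 3. The inverse results, Theorems \ref{fabry}--\ref{ratio}, are derived from it in Section 4.

\section{Main results}

Put
\[
k_n(z):=\Big(\sum_{i=0}^n|p_i(z)|^2\Big)^{1/2}=\max\{|P(z)|:P\in\mathcal P_n,\ \|P\|=1\}.
\]
Call a positive sequence $(a_n)$ \emph{tempered} if for every $\varepsilon>0$ there is $C$ such that $a_l\le Ce^{\varepsilon|l-n|}a_n$ for all $l,n$.

\begin{thm}\label{riesz}
Let $\mu\in\Reg(E)$, $\lambda\in\C\setminus E$, and let $(a_n)$ be tempered. Let $K\subset\C\setminus E$ be a compact set containing no critical point of $g$ at the level $g(\lambda)$. Suppose that the functions $T_n$, $n\ge n_0$, are holomorphic in an open set $U\supset K$, tend to zero on $U\cap\{g<g(\lambda)\}$, and satisfy
\[
|T_{n+1}(z)-T_n(z)|\le a_n\,k_n(z)/k_n(\lambda),\qquad z\in U .
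\]
Then for every $\eta>0$ there is $C$ such that
\[
|T_n(z)|\le C\,a_n\,k_n(z)/k_n(\lambda),\qquad z\in K,
\]
for all $n$ outside a set of upper density at most $\eta$.
\end{thm}

For the remainders of a power series with bounded coefficients, this bound holds for all $n$ and is M. Riesz's lemma. Its use for detecting singularities goes back at least to Agmon \cite{Agm}; see Breuer and Simon \cite[Section 2]{BS}.

If $F_{n+1}\ne0$, the zero of $Q_{n,1}$ is $\langle zF,p_{n+1}\rangle/F_{n+1}$. Our principal result is Fabry's theorem for these zeros.

\begin{thm}\label{fabry}
Let $\mu\in\Reg(E)$ and $F\in\mathcal H(E)$. If
\[
\lim_{n\to\infty}\frac{\langle zF,p_n\rangle}{F_n}=\lambda\in\C,
\]
then $\lambda\notin E$, $\rho_0(F)=e^{g(\lambda)}$, and $\lambda$ is a singularity of $F$.
\end{thm}

For $\mu\in\mathcal S(E)$ this is \cite[Theorem 3]{BLS}. To treat higher rows we borrow a notion from the theory of projection methods \cite{GF}. A polynomial $q$ without zeros on $E$ is called \emph{stable} if there is $C$ such that, for all large $n$,
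\begin{equation}\label{stable}
\|V\|\le C\,\|\Pi_n(V/q)\|,\qquad V\in\mathcal P_n .
\end{equation}
We write $|\cdot|$ for the coefficient norm on polynomials of bounded degree.

\begin{thm}\label{suetin}
Let $\mu\in\Reg(E)$ and $m\ge1$, and suppose that $F\in\mathcal H(E)$ is not a rational function with fewer than $m$ finite poles. Assume that
\[
\lim_{n\to\infty}Q_{n,m}(z)=Q(z)=\prod_{j=1}^m(z-\lambda_j),\qquad 0<g(\lambda_1)\le\dots\le g(\lambda_m),
\]
and that each polynomial $Q/(z-\lambda_j)$ is stable. Then:
\begin{enumerate}
\item[$(i)$] $\rho_{j-1}(F)=e^{g(\lambda_j)}$ for $j=1,\dots,m$;
\item[$(ii)$] every $\lambda_j$ is a singularity of $F$, and the poles of $F$ in $D_{\rho_{m-1}(F)}$ are exactly the zeros of $Q$ in that set, with the same multiplicities;
\item[$(iii)$] $\rho_m(F)\ge e^{g(\lambda_m)}/\theta$, where $\theta:=\limsup|Q_{n,m}-Q|^{1/n}$.
\end{enumerate}
\end{thm}

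The hypothesis excluding rational functions may be replaced by the usual one, that $[n/m]^\mu_F$ has precisely $m$ finite poles for all large $n$. Example \ref{ex} shows that stability cannot be dropped. It is, however, often automatic.

\begin{corollary}\label{cor}
The stability hypothesis of Theorem \ref{suetin} holds in each of the following cases:
\begin{enumerate}
\item[$(a)$] $\mu\in\mathcal R(E)$;
\item[$(b)$] $E\subset\mathbb R$, and $Q$ has real coefficients and no zeros in the convex hull of $E$;
\item[$(c)$] $m\ge2$, and $E$ is seen from each $\lambda_j$ under an angle less than $\pi/(m-1)$.
\end{enumerate}
\end{corollary}

By $(a)$, Suetin's theorem holds under the same assumption on $\mu$ as the direct theorem of \cite{BLS}. By $(b)$, it holds for real functions and every regular measure on an interval. By $(c)$, it holds for the second row and every regular measure on a convex set. For $m\ge2$ we assume that the limits lie off $E$, whereas in \cite[Theorem 5]{BLS} this is deduced from strong asymptotics.

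Finally, we extend \cite[Theorem 2]{BLS} from $\mathcal S(E)$ to $\mathcal R(E)$.

\begin{thm}\label{ratio}
Let $\mu\in\mathcal R(E)$ and $F\in\mathcal H(E)$. If $F_n/F_{n+1}\to\tau\in\C$, then $\rho_0(F)=|\tau|$ and $\Phi^{-1}(\tau)$ is a singularity of $F$.
\end{thm}

\section{Proof of Theorem \ref{riesz}}

The notation $a\asymp b$ means that $a/b$ lies between positive constants independent of $n$ and $z$. Let $s_n(z):=\langle(z-\cdot)^{-1},p_n\rangle$ be the functions of the second kind.

The first lemma replaces the asymptotics of $p_n$. Part $(d)$ is in the spirit of Simanek's results \cite{Sim} on ratio asymptotics along subsequences of density one.

\begin{lemma}\label{chr}
Let $\mu\in\Reg(E)$ and let $K\subset\C\setminus E$ be compact. Then, on $K$:
\begin{enumerate}
\item[$(a)$] $k_{n+1}/k_n\asymp\kappa_{n+1}/\kappa_n$ and $|s_n|\le C/k_n$;
\item[$(b)$] if $K$ is a disk, there are functions $\varphi_n$ holomorphic near $K$ with $|\varphi_n|\asymp k_n$;
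\item[$(c)$] $k_{n+j}/k_n\ge e^{j(g-\varepsilon_j)}$ for all $n,j$, where $0\le\varepsilon_j\to0$; also $\log k_n=ng+o(n)$;
\item[$(d)$] $\displaystyle\lim_{j\to\infty}\limsup_{L\to\infty}\frac1{jL}\sum_{l<L}\max_K\Big|\log\frac{k_{(l+1)j}}{k_{lj}}-jg\Big|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in K$. Let $\mathcal K_{n,z}\in\mathcal P_n$ be the polynomial of least norm that equals $1$ at $z$; its norm is $1/k_n(z)$.

We have $\zeta p_n(\zeta)=(\kappa_n/\kappa_{n+1})p_{n+1}+\Pi_n(\zeta p_n)$, and both terms have bounded norm. Evaluation at $z$ gives $k_{n+1}(z)\le C(\kappa_{n+1}/\kappa_n)k_n(z)$. Conversely, write $p_{n+1}=(\zeta-z)V+p_{n+1}(z)\mathcal K_{n,z}$. Then $V\in\mathcal P_n$ has leading coefficient $\kappa_{n+1}$, so
\[
\kappa_{n+1}/\kappa_n\le\|V\|\le C\big(1+|p_{n+1}(z)|/k_n(z)\big)\le Ck_{n+1}(z)/k_n(z).
\]
Next let $e_n(z):=\|(I-\Pi_{n-1})(z-\cdot)^{-1}\|$. Multiplying by $z-\zeta$ shows that $e_n\asymp1/k_n$. Since $|s_n|\le e_n$, this proves $(a)$.

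Both $\log k_n$ and $\log e_n$ are subharmonic off $E$. On a disk slightly larger than $K$, let $u$ be the harmonic function with the boundary values of $\log k_n$. The maximum principle gives $\log k_n\le u\le C-\log e_n\le\log k_n+C'$. Taking $|\varphi_n|=e^u$ proves $(b)$.

The Fekete polynomials $\omega_j$ of $E$ satisfy $(|\omega_j|/\max_E|\omega_j|)^{1/j}\to e^g$ uniformly on $K$ \cite[Section 5.5]{Ran}. Testing $k_{n+j}(z)$ with $\omega_j\mathcal K_{n,z}$, and using \eqref{BM}, gives $(c)$.

It suffices to prove $(d)$ for a disk, with center $z_0$, say. On a slightly larger disk, the harmonic functions
\[
u_l:=\log|\varphi_{(l+1)j}/\varphi_{lj}|-jg+j\varepsilon_j+C
\]
are nonnegative, and $\sum_{l<L}u_l(z_0)=L(j\varepsilon_j+C)+o(L)$ as $L\to\infty$. Now apply Harnack's inequality.
\end{proof}

Theorem \ref{riesz} will be reduced to the following situation. The functions $h(t,z)$, $\ell(t,z)$, $f(t,z)$ are holomorphic in $z$ and measurable in $t\in[0,N]$, $h$ is Lipschitz in $t$ uniformly in $z$, and for almost every $t$
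\begin{equation}\label{ode}
h_t+\ell h=f,\qquad |f|\le1,\qquad |h|\le e^{\delta N}.
\end{equation}
Suppose that at some point $z$ either $\re\ell\ge c>0$ for all $t$, or $\re\ell\le-c$ for all $t$. Integrating from $0$, or from $N$, we get
\begin{equation}\label{side}
|h(t,z)|\le1+1/c,\qquad \delta N/c\le t\le N-\delta N/c .
\end{equation}
The next lemma gives a bound across the region where $\re\ell$ may change sign. Its proof uses a nearly monotone quantity, in the manner of virial and Rellich identities.

\begin{lemma}\label{key}
For every $\eta>0$ there are $\delta>0$ and $C_\eta$ with the following property. If $N\ge1/\delta$, and \eqref{ode} holds for $|z|<1$ with $|\ell(t,z)-z|\le\delta$, then $\max_{|z|\le1/4}|h(t,z)|\le C_\eta$ for all $t$ outside a set of measure at most $\eta N$.
\end{lemma}

\begin{proof}
We choose a large integer $J$, then a large number $M$, and then a small $\delta$. In this proof $C$ denotes absolute constants, and $C_J$ constants depending only on $J$.

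Put $R=(J+3)\pi$. Replacing $z,t,\ell,h,\delta$ by $Rz,t/R,R\ell,h/R,R\delta$, we may suppose that the hypotheses hold for $|z|<R$. By \eqref{side},
\begin{equation}\label{five}
|h(t,z)|\le5\quad\text{for }|\re z|\ge\tfrac12,\quad t\in\mathcal I:=[4\delta N,N-4\delta N].
\end{equation}
Fix a nondecreasing $C^1$ function $\chi$ with $\chi=0$ on $[0,M]$, $\chi=1$ on $[M^2,\infty)$, and $r\chi'(r)\le2/\log M$.

\medskip\noindent\emph{Step 1: a space of entire functions.}
For $w=\sigma+i\tau$ let
\[
\omega(w):=\frac1{(1+e^{-2\pi\sigma})\cosh4\tau},\qquad \gamma(\sigma):=\frac{\pi}{1+e^{2\pi\sigma}} .
\]
Let $\mathfrak H$ be the Hilbert space of entire functions $G$ with $\|G\|^2=\iint|G|^2\omega\,d\sigma\,d\tau<\infty$. Until the end of the proof, norms and inner products refer to $\mathfrak H$. Since $\log\omega$ is Lipschitz, Cauchy's estimates show that $A:=-i\,d/dw$ is bounded on $\mathfrak H$. Write $A=X+iY$ with $X,Y$ self-adjoint.

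We have $e^{iaA}G=G(\cdot+a)$, so $\|e^{iaA}G\|^2=\iint|G(w)|^2\omega(w-a)$. Differentiation at $a=0$ gives
\begin{equation}\label{symbol}
\langle AG,G\rangle=\iint\big(-2\tanh4\tau+i\gamma(\sigma)\big)|G|^2\omega .
\end{equation}
Thus $0\le Y\le\pi$, and the numerical range of $A$ lies in the rectangle $\Sigma:=[-2,2]+i[0,\pi]$. By the Cauchy integral, $\|\phi(A)\|$ is at most $C$ times the supremum of $|\phi|$ on the $1$-neighborhood of $\Sigma$, for any $\phi$ holomorphic there.

Let $I^-=[-1,1]$ and $I^+=I^-+i\pi$, and put
\[
\widehat h^\pm(t)(w):=\int_{I^\pm}h(t,z)e^{iwz}\,dz .
\]
Define $\widehat f^\pm$ in the same way. These functions belong to $\mathfrak H$ by Plancherel's theorem, and $\phi(A)$ acts on them by multiplying the integrand by $\phi(z)$. For $|\re z|\le1$ and $0<\im z<\pi$ we have $\|e^{iwz}\|^2\le C/\im z+C/(\pi-\im z)$. Cauchy's theorem and \eqref{five} therefore give
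\begin{equation}\label{glue}
\|\widehat h^+(t)-\widehat h^-(t)\|\le C,\qquad t\in\mathcal I .
\end{equation}

\medskip\noindent\emph{Step 2: a differential inequality.}
For $s\ge0$ put
\[
\psi:=e^{\pi s}e^{isA}\widehat h^+(t),\qquad \xi:=e^{\pi s}e^{isA}\widehat f^+(t),\qquad r:=\|\psi\| .
\]
Then $\psi_s=(\pi+iA)\psi$ and $\psi_t=-\ell(A)\psi+\xi$, where $\ell=\ell(t,\cdot)$. Where $r>0$, set $u:=\psi/r$ and
\[
\alpha=x+iy:=\langle Au,u\rangle,\quad \beta:=\langle\ell(A)u,u\rangle,\quad v:=(A-\alpha)u,\quad \tilde v:=(\ell(A)-\beta)u .
\]
We have $r_s=(\pi-y)r$. As $s\to\infty$, the weight $e^{2\pi s}\omega(w-s)$ increases to $e^{2\pi\sigma}/\cosh4\tau$. By Plancherel's theorem and \eqref{symbol},
\[
r\uparrow n^+(t)\le C\max_{I^+}|h(t,\cdot)|,\qquad y\to\pi,\qquad \|\xi\|\le C .
\]
Since $\partial_s\|\xi\|^2=2\langle(\pi-Y)\xi,\xi\rangle$, it follows that
\begin{equation}\label{source}
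\int_0^\infty\langle(\pi-Y)\xi,\xi\rangle\,ds\le C .
\end{equation}

Direct differentiation gives $\beta_s=i\langle\ell(A)v,u\rangle-i\langle\tilde v,v\rangle$, and then
\begin{equation}\label{at}
\alpha_t=i\beta_s-2\re\langle\tilde v,v\rangle+\frac2r\Big(\re\langle(X-x)u,\xi\rangle+i\re\langle(Y-y)u,\xi\rangle\Big).
\end{equation}
Put $v':=(Y-y)u$, so that $(A-\alpha)^*u=v-2iv'$. The formula for $\beta_s$, with $\ell(z)$ replaced by $z$, gives $\alpha_s=-2\langle v,v'\rangle$. Also $\|v'\|^2\le y(\pi-y)\le C\sin y$, because $0\le Y\le\pi$.

We need a second estimate of $\alpha_s$. By \eqref{symbol}, $\alpha$ is the mean of $\mathbf a:=-2\tanh4\tau+i\gamma$, where $\gamma=\gamma(\sigma-s)$, with respect to the probability measure proportional to $|\widehat h^+|^2\omega(w-s)$. Denoting this mean by $\mathbb E$, and using $\gamma'=-2\gamma(\pi-\gamma)$, we find
\[
\alpha_s=2i\,\mathbb E[\gamma(\pi-\gamma)]-2\,\mathbb E[(\mathbf a-\alpha)(\gamma-y)] .
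\]
Here $\mathbb E[\gamma(\pi-\gamma)]\le y(\pi-y)$ and $\mathbb E|\gamma-y|\le2\min(y,\pi-y)$. Hence $|\alpha_s|\le C\sin y$.

Near $\Sigma$, the divided differences of $\ell$ satisfy $\ell[z,\alpha]=1+O(\delta)$ and $\ell[z,\alpha,\alpha]=O(\delta)$. Since $v\perp u$,
\[
\langle\tilde v,v\rangle=\langle\ell[A,\alpha]v,v\rangle=(1+O(\delta))\|v\|^2,\qquad
e:=\beta-\ell(\alpha)=\langle\ell[A,\alpha,\alpha]v,\,v-2iv'\rangle .
\]
Combining the two estimates of $\alpha_s$, we obtain
\begin{equation}\label{absorb}
|e\,\alpha_s|\le C\delta\big(\|v\|^2|\alpha_s|+\|v\|^2\|v'\|^2\big)\le C\delta\|v\|^2\sin y .
\end{equation}

Let $\Xi$ be the primitive of $\ell'(z)\sinh z$ with $\Xi(0)=1$, and define
\[
\Theta:=\im\cosh\alpha=\sinh x\sin y,\qquad B:=\re\big(\Xi(\alpha)+e\sinh\alpha\big)=\cosh x\cos y+O(\delta).
\]
Insert \eqref{at} into $\Theta_t=\im(\alpha_t\sinh\alpha)$. This gives
\[
\Theta_t=B_s-\re(e\,\alpha_s\cosh\alpha)-2\cosh x\sin y\,\re\langle\tilde v,v\rangle+\mathcal E ,
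\]
where $\mathcal E$ is the contribution of the terms containing $\xi$. By \eqref{absorb}, for small $\delta$,
\begin{equation}\label{virial}
\Theta_t\le B_s+\mathcal E .
\end{equation}
Use $\sin y\le\pi-y$, the identity $Y-y=(\pi-y)-(\pi-Y)$, and the Cauchy--Schwarz inequality for $\pi-Y$ to get
\[
|\mathcal E|\le\frac Cr\Big(\pi-y+(\pi-y)^{1/2}\langle(\pi-Y)\xi,\xi\rangle^{1/2}\Big).
\]
Since $\pi-y=r_s/r$ and $\chi(r)=0$ for $r\le M$, \eqref{source} yields $\int_0^\infty\chi(r)|\mathcal E|\,ds\le C/M$.

\medskip\noindent\emph{Step 3: integration.}
For $r\ge M$ we have $|r_t|\le Cr$, and $|\Theta|\le Cr_s/r$ always. Hence $|\Theta\,\partial_t\chi(r)|\le C\partial_s\chi(r)$. Multiply \eqref{virial} by $\chi(r)$ and integrate by parts in $s$. As $B$ is bounded,
\[
\frac d{dt}\int_0^S\chi(r)\Theta\,ds\le\big[\chi(r)B\big]_{s=0}^{s=S}+C\big[\chi(r)\big]_{s=0}^{s=S}+\frac CM .
\]
The integral on the left has modulus at most $C\log^+n^+\le C\delta N$. Also $B\le-\frac12$ when $y$ is close to $\pi$. Let $d^+=\|\widehat h^+\|$ and $B^+$ be the values of $r$ and $B$ at $s=0$. Integrating over $\mathcal I$ and letting $S\to\infty$, we obtain
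\[
\int_{\mathcal I}\Big(\tfrac12\chi(n^+)+\chi(d^+)B^+\Big)dt\le C\int_{\mathcal I}\big(\chi(n^+)-\chi(d^+)\big)dt+C\Big(\delta+\frac1M\Big)N .
\]

Repeat the argument for $s\le0$ with $\psi=e^{isA}\widehat h^-$ and $\xi=e^{isA}\widehat f^-$. Now $r_s=-yr$, and $y,Y$ take the place of $\pi-y,\pi-Y$ in the estimates. As $s\to-\infty$ we have $r\uparrow n^-\le C\max_{I^-}|h|$ and $y\to0$, so eventually $B\ge\frac12$. The result is
\[
\int_{\mathcal I}\Big(\tfrac12\chi(n^-)-\chi(d^-)B^-\Big)dt\le C\int_{\mathcal I}\big(\chi(n^-)-\chi(d^-)\big)dt+C\Big(\delta+\frac1M\Big)N .
\]
For fixed $t$, the quantities $\chi(r)$ and $\chi(r)B$ are Lipschitz functions of $\psi$ with constant $C/M$. By \eqref{glue}, the terms $\chi(d^\pm)B^\pm$ cancel up to $C/M$ when the two inequalities are added. Writing $d:=d^+\le n^+$, we conclude that
\begin{equation}\label{strip}
\int_{\mathcal I}\chi(d)\,dt\le C\int_{\mathcal I}\big(\chi(n^+)+\chi(n^-)-2\chi(d)\big)dt+C\Big(\delta+\frac1M\Big)N .
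\end{equation}

\medskip\noindent\emph{Step 4: summation over strips.}
For each integer $k$ with $|k|\le J$, apply \eqref{strip} to $e^{i\pi kt}h(t,z+i\pi k)$. This function solves an equation of the same kind. Denote the resulting quantities by $d_k$ and $n_k^\pm$, and put $\chi_k:=\chi(d_k)$.

If $\operatorname{dist}(z_0,\Sigma)\ge\pi$, then
\[
\Big|\int_{I^+}\frac{h(t,z)}{z-z_0}\,dz\Big|=\big|\big((A-z_0)^{-1}\widehat h^+\big)(0)\big|\le Cd .
\]
Apply Cauchy's formula to the rectangle with horizontal sides $I^++i\pi k_1$ and $I^++i\pi k_2$. Together with \eqref{five}, it gives for $t\in\mathcal I$
\begin{equation}\label{cauchy}
|h(t,z)|\le C_J(1+d_{k_1}+d_{k_2}),\qquad (k_1+2)\pi\le\im z\le(k_2-1)\pi .
\end{equation}
Put $\chi_k':=\min_{i\le k-2}\chi_i$ and $\chi_k'':=\min_{i\ge k+2}\chi_i$, an empty minimum being $1$. By \eqref{cauchy} and the bound on $r\chi'(r)$,
\[
\chi(n_k^\pm)\le\max(\chi_k',\chi_k'')+C_J/\log M .
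\]
Furthermore,
\[
\max(\chi_k',\chi_k'')-\chi_k\le(\chi_k'-\chi_{k+2}')+(\chi_k''-\chi_{k-2}''),
\]
and the sum of the right side over $k$ telescopes to at most $4$. Summing \eqref{strip} over $k$, with $M$ large and $\delta$ small in terms of $J$, we obtain
\[
\sum_{|k|\le J}\int_{\mathcal I}\chi_k\,dt\le CN .
\]
So there are $k_1\le-J/2$ and $k_2\ge J/2$ such that $d_{k_1},d_{k_2}\le M^2$ outside a set of measure $CN/J+8\delta N$. This is less than $\eta N$ for large $J$ and small $\delta$. For the remaining $t$, \eqref{cauchy} bounds $h$ on $|z|\le R/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
By compactness, it suffices to prove the bound in a neighborhood of each $z_0\in K$, provided that the neighborhood does not depend on $\eta$. On a small disk about $z_0$, Lemma \ref{chr}$(b)$ provides holomorphic functions $\zeta$ and $L_n$, real at $z_0$, with
\[
\re\zeta=g-g(\lambda),\qquad |e^{L_n}|\asymp a_nk_n/k_n(\lambda).
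\]
Put $X_n:=L_n-n\zeta$, and let $\|\cdot\|_\infty$ be the supremum norm on a smaller disk. Apply Lemma \ref{chr} on the disk and at $\lambda$. Since $(a_n)$ is tempered, and real parts control the norm on a smaller disk, we get
\begin{gather}
\|X_{n+1}-X_n\|_\infty\le C,\qquad \|X_n\|_\infty=o(n),\notag\\
\lim_{j\to\infty}\limsup_{L\to\infty}\frac1{jL}\sum_{l<L}\|X_{(l+1)j}-X_{lj}\|_\infty=0 .\label{mean}
\end{gather}
Summing the differences $T_{i+1}-T_i$ over $i<n$ gives $|T_n|\le e^{n(\re\zeta)^++o(n)}$. Where $\re\zeta\le-\varepsilon<0$, we may instead sum over $i\ge n$. Since $\varepsilon$ is arbitrary, we obtain uniformly
\begin{equation}\label{growth}
|T_ne^{-L_n}|\le e^{o(n)} .
\end{equation}

Let $\delta>0$ be small in terms of $\eta$. By \eqref{mean} we can fix $j$ so that the piecewise linear function $X(t)$ with $X(lj)=X_{lj}$ satisfies
\[
\int_N^{2N}\|X'(t)\|_\infty\,dt\le\eta\delta N
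\]
for all large $N$. We now use Lipschitz truncation, as in \cite{AF}. Let $\mathcal G$ be the closed set of those $t\in[N,2N]$ for which $\|X(t')-X(t)\|_\infty\le\delta|t'-t|$ for all $t'\in[N,2N]$. By the Hardy--Littlewood maximal inequality, its complement has measure at most $C\eta N$.

Let $\tilde X$ equal $X$ on $\mathcal G$, be linear on the interior gaps of $\mathcal G$, and be constant on the end gaps. Then $\tilde X$ is $\delta$-Lipschitz and $\|X(t)-\tilde X(t)\|_\infty\le2\delta\operatorname{dist}(t,\mathcal G)$. Set
\[
\Lambda(t,z):=t\zeta(z)+\tilde X(t)(z)+2\delta\operatorname{dist}(t,\mathcal G).
\]
We have $|\Lambda_t-\zeta|\le3\delta$. For $|t-n|\le1$ we also have
\[
\re L_n\le\re\Lambda(t,\cdot)+Cj,\qquad\text{and}\qquad |L_n-\Lambda(t,\cdot)|\le Cj\quad\text{if }t\in\mathcal G .
\]

Let $T(t)$ interpolate the functions $T_n$ linearly, and put $h:=c\,T(t)e^{-\Lambda}$, with $c>0$ small and independent of $N$. By \eqref{growth}, for large $N$ the function $h$ satisfies \eqref{ode} on $[N,2N]$ with $\ell=\Lambda_t$.

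If $g(z_0)\ne g(\lambda)$, then $\re\zeta$ is bounded away from zero near $z_0$, and \eqref{side} applies. If $g(z_0)=g(\lambda)$, then $\zeta(z_0)=0\ne\zeta'(z_0)$. In this case we take a fixed multiple of $\zeta$ as coordinate, rescale $t$ accordingly, and apply Lemma \ref{key}. In both cases $h$ is bounded in a fixed neighborhood of $z_0$, independently of $N$, outside a set of $t$ of measure at most $\eta N$.

If $[n,n+1]$ contains a nonexceptional point of $\mathcal G$, it follows that $|T_n|\le C'|e^{L_n}|$ in this neighborhood, with $C'$ independent of $N$. At most $C\eta N$ integers in $[N,2N)$ fail to have this property. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs of inverse type results}

\begin{proof}[Proof of Theorem \ref{suetin}]
We omit the index $m$, consider only large $n$, and put
\[
\pi_n:=P_n/Q_n,\qquad R_n:=Q_nF-P_n,\qquad \Delta_n:=Q_{n+1}-Q_n .
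\]
Since $R_n=(I-\Pi_{n+m})(Q_nF)$, the norms $\|R_n\|$ tend to zero geometrically, and $\pi_n\to F$ near $E$.

If $R_n=0$ for infinitely many $n$, then $F=\pi_n$ for those $n$. Thus $F$ is rational with exactly $m$ finite poles, its denominator is $Q$, and the theorem is evident. This is the only place where the hypothesis on rational functions is used. From now on $R_n\ne0$.

As in the classical theory (cf.\ \cite{Gon}), we study the differences $\pi_{n+1}-\pi_n=W_n/(Q_nQ_{n+1})$, where
\[
W_n:=Q_nP_{n+1}-Q_{n+1}P_n\in\mathcal P_{n+m+1}.
\]
They satisfy
\begin{equation}\label{WR}
W_n/Q_{n+1}=R_n-R_{n+1}+\Delta_nR_{n+1}/Q_{n+1}.
\end{equation}

\medskip\noindent\emph{Step 1: the use of stability.}
About each distinct zero $\lambda$ of $Q$ take a small closed disk $B_\lambda$. Let $N=n+m$ and $q^*=Q/(z-\lambda)$. For $\zeta\in B_\lambda$ write
\[
W_n=(z-\zeta)V+W_n(\zeta)\mathcal K_{N+1,\zeta},\qquad V\in\mathcal P_N .
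\]
By \eqref{stable},
\[
\|W_n\|\le C\Big\|\Pi_N\frac{W_n}{(z-\zeta)q^*}\Big\|+C\frac{|W_n(\zeta)|}{k_{N+1}(\zeta)} .
\]
If $B_\lambda$ is small and $n$ is large, we may replace $(z-\zeta)q^*$ by $Q_{n+1}$ and absorb the error in the left side. Since $\Pi_NR_n=\Pi_NR_{n+1}=0$, \eqref{WR} gives
\begin{equation}\label{lower}
\|W_n\|\le C_1|\Delta_n|\,\|R_{n+1}\|+C\frac{|W_n(\zeta)|}{k_{n+m+1}(\zeta)},\qquad \zeta\in B_\lambda .
\end{equation}
We fix the disks, and call $n$ \emph{good} if $\|W_n\|\ge2C_1|\Delta_n|\,\|R_{n+1}\|$.

\medskip\noindent\emph{Step 2: local quantities.}
Let $\lambda$ have multiplicity $\nu$; we suppress the dependence on $\lambda$ in the notation. Factor $Q_n=q_n\tilde q_n$, where $q_n$ is monic and tends to $q:=(z-\lambda)^\nu$. Put
\[
\delta_n:=q_{n+1}-q_n,\qquad \epsilon_n:=\max_\lambda|\delta_n|\asymp|\Delta_n|,\qquad k_n^*:=k_{n+m+1}(\lambda).
\]
By Lemma \ref{chr}$(a),(b)$ there are functions $\psi_n$ holomorphic on $B_\lambda$ with
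\[
\psi_n(\lambda)=1,\qquad |\psi_{n+1}|\asymp|\psi_n|\asymp k_n/k_n(\lambda)\asymp k_{n+m+1}/k_n^* .
\]
The function $w_n:=W_n/(\psi_n\tilde q_n\tilde q_{n+1})$ satisfies $|w_n|\le Ck_n^*\|W_n\|$ on $B_\lambda$. By \eqref{lower}, the reverse inequality holds for good $n$.

For $\phi$ holomorphic on $B_\lambda$, let $[\phi]_{q_n}\in\mathcal P_{\nu-1}$ be its Hermite interpolant at the zeros of $q_n$. Its norm is $O(\max|\phi|)$, and it differs from $[\phi]_q$ by $o(1)\max|\phi|$. If $P_n$ and $q_n$ are coprime, put
\[
S_n:=[\psi_n\tilde q_n/P_n]_{q_n},\qquad a_n:=1/|S_n| .
\]
Otherwise put $a_n:=0$. Let $b_n:=\min_\lambda a_n/k_n^*$. We have $W_n\equiv-\tilde q_{n+1}\delta_nP_n$ modulo $q_n$, and $W_n\equiv-\tilde q_n\delta_nP_{n+1}$ modulo $q_{n+1}$. Therefore
\begin{equation}\label{bezout}
[w_nS_n]_{q_n}=-\delta_n,\qquad \Big[w_n\frac{\psi_n}{\psi_{n+1}}S_{n+1}\Big]_{q_{n+1}}=-\delta_n ,
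\end{equation}
whenever the polynomial $S_n$ or $S_{n+1}$ involved is defined. We draw three conclusions.

(A) \emph{There is $c_0>0$ such that $n$ is good whenever $\|R_{n+1}\|\le c_0b_{n+1}$.} Indeed, the second identity in \eqref{bezout} gives $|\Delta_n|\le C\|W_n\|/b_{n+1}$.

(B) \emph{If $n$ is good, then}
\begin{equation}\label{good}
\|R_n-R_{n+1}\|\le C\|W_n\|\le C\epsilon_nb_n .
\end{equation}
\emph{Moreover, $a_n>0$ if and only if $a_{n+1}>0$, and in that case}
\begin{equation}\label{rec}
S_{n+1}=[(\psi_{n+1}/\psi_n)S_n]_q+o(|S_n|).
\end{equation}
If $W_n=0$, then $\Delta_n=0$ and $P_{n+1}=P_n$, so this is clear. Otherwise $|w_n|\asymp k_n^*\|W_n\|>0$ on $B_\lambda$. The congruences above then show that $S_n$ and $S_{n+1}$ are defined, and \eqref{bezout} gives
\[
S_n=-[\delta_n/w_n]_{q_n},\qquad S_{n+1}=-[(\psi_{n+1}/\psi_n)\,\delta_n/w_n]_{q_{n+1}},\qquad |S_n|\asymp\frac{|\delta_n|}{k_n^*\|W_n\|}.
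\]
These relations and \eqref{WR} imply \eqref{good} and \eqref{rec}.

(C) \emph{If $n$ is not good, then $\|R_n-R_{n+1}\|\le C\epsilon_n\|R_{n+1}\|$.} This is immediate from \eqref{WR}.

\medskip\noindent\emph{Step 3: all large indices are good.}
The function $\log(\psi_{n+j}/\psi_n)$ vanishes at $\lambda$ and has real part $O(j)$ on $B_\lambda$. Hence multiplication by $\psi_{n+j}/\psi_n$ modulo $q$, and its inverse, have norm at most $Cj^{\nu-1}$. Iterate \eqref{rec} in blocks of a large fixed length $j$. We find that for every $\varepsilon>0$ there are $n_\varepsilon$ and $C_\varepsilon$ such that
\begin{equation}\label{temp}
|\log(a_l/a_n)|\le C_\varepsilon+\varepsilon(l-n)
\end{equation}
whenever $n\ge n_\varepsilon$, the indices $n,\dots,l-1$ are good, and $a_l>0$. Combine this with Lemma \ref{chr}$(c)$. There is $\vartheta<1$ such that, on any such run with $b_l>0$ and $n$ large,
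\begin{equation}\label{geo}
b_i\le C\vartheta^{\,i-n}b_n,\qquad n\le i\le l .
\end{equation}

If $b_n/\|R_n\|$ were bounded, (B) and (C) would give $\|R_{n+1}\|/\|R_n\|\to1$, contrary to the geometric decay. So there are arbitrarily large $l$ with $\|R_l\|/b_l$ arbitrarily small. Take such an $l$, and suppose that $n,\dots,l-1$ are good; this is vacuous for $n=l$. By \eqref{good} and \eqref{geo},
\[
\|R_n\|\le\|R_l\|+C\sum_{i=n}^{l-1}\epsilon_ib_i\le C\Big(\frac{\|R_l\|}{b_l}+\sup_{i\ge n}\epsilon_i\Big)b_n\le c_0b_n ,
\]
provided that $n\ge n_1$, where $n_1$ does not depend on $l$. By (A), the index $n-1$ is good. Descending induction shows that all $n\ge n_1$ are good and have $b_n>0$. By \eqref{temp}, the sequence $(a_n)_{n\ge n_1}$ is tempered for each $\lambda$.

\medskip\noindent\emph{Step 4: continuation and singularities.}
By \eqref{good}, for each zero $\lambda$ of $Q$,
\begin{equation}\label{diff}
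|\pi_{n+1}(z)-\pi_n(z)|\le C\epsilon_na_n\,k_{n+m+1}(z)/k_{n+m+1}(\lambda)
\end{equation}
on compact subsets of $\C\setminus\{\lambda_1,\dots,\lambda_m\}$. Take $\lambda=\lambda_m$ and $\rho=e^{g(\lambda_m)}/\theta$; note that $\theta\le1$. By \eqref{BM} and Lemma \ref{chr}$(c)$, $\pi_n$ converges locally uniformly in $D_\rho\setminus\{\lambda_1,\dots,\lambda_m\}$. By the maximum principle, $P_n=Q_n\pi_n$ converges locally uniformly in $D_\rho$. Thus $QF$ extends holomorphically to $D_\rho$, which proves $(iii)$.

We claim that each zero $\lambda$ of multiplicity $\nu$ is a singularity of $(z-\lambda)^{\nu-1}F$. Suppose, on the contrary, that this function has a holomorphic extension $H$ to a neighborhood of $\lambda$. Take a small circle $\Gamma$ about $\lambda$ that avoids the critical points of $g$, and a tempered sequence $\epsilon_n'\ge\epsilon_n$ tending to zero. By \eqref{diff} and Lemma \ref{chr}$(a)$, Theorem \ref{riesz} applies on $\Gamma$ to
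\[
T_n:=H/(z-\lambda)^{\nu-1}-\pi_n ,
\]
with the tempered sequence $C\epsilon_n'a_n$. Hence $|T_n|\le C\epsilon_n'a_n|\psi_n|$ on $\Gamma$ for infinitely many $n$. For these $n$ the function
\[
u_n:=\big(Q_nH-(z-\lambda)^{\nu-1}P_n\big)\frac{S_n}{\psi_n\tilde q_n}
\]
is holomorphic inside $\Gamma$ and is $O(\epsilon_n')$ on $\Gamma$. Thus $[u_n]_{q_n}\to0$. But the definition of $S_n$ gives $[u_n]_{q_n}=-(z-\lambda)^{\nu-1}$. This contradiction proves the claim.

Consequently, any meromorphic extension of $F$ to a set $D_{\rho'}$ containing $\lambda$ has a pole of order at least $\nu$ there. Since $QF$ is holomorphic in $D_\rho$, both $(i)$ and $(ii)$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fabry}]
The hypothesis includes $F_n\ne0$ for large $n$, so $F$ is not a polynomial. The constant $1$ is stable. By Theorem \ref{suetin}, it remains only to prove that $\lambda\notin E$.

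Suppose that $\lambda\in E$, and let $G:=(z-\lambda)F$, so that $G_n=o(F_n)$. Choose $1<r<\rho_0(F)$ and a contour $\Gamma\subset D_r\setminus E$ surrounding $E$. Since $s_n=O(z^{-n-1})$ at infinity,
\[
F_n=\frac1{2\pi i}\int_\Gamma Fs_n\,dz=\frac1{2\pi i}\int_\Gamma\frac{(G-\Pi_nG)\,s_n}{z-\lambda}\,dz .
\]
By Lemma \ref{chr}$(a)$, we get $|F_n|\le C\sum_{i>n}|G_i|\max_\Gamma(k_i/k_n)$. For a large fixed $j$ and $L=\lfloor n/j\rfloor$, put
\[
\Lambda_n:=\log\frac{\kappa_n}{\kappa_{jL}}+\sum_{l<L}\max_\Gamma\log\frac{k_{(l+1)j}}{k_{lj}} .
\]
Lemma \ref{chr}$(a),(d)$ gives $\max_\Gamma(k_i/k_n)\le Ce^{\Lambda_i-\Lambda_n}$ for $i>n$, and $\limsup\Lambda_n/n\le\log r$.

For small $\varepsilon>0$, the numbers $x_n:=|F_n|e^{\Lambda_n+\varepsilon n}$ therefore tend to zero. So there are arbitrarily large $n$ with $x_i\le x_n$ for all $i>n$. For these $n$ we obtain $|F_n|\le o(1)|F_n|\sum_{i>n}e^{-\varepsilon(i-n)}$, which is impossible.
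\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $q=Q/(z-\lambda_j)$. In cases $(b)$ and $(c)$, the values of $1/q$ on $E$ lie in an open half-plane bounded by a line through the origin. Hence, for some $c>0$ and all $V\in\mathcal P_n$,
\[
c\|V\|^2\le|\langle V/q,V\rangle|\le\|\Pi_n(V/q)\|\,\|V\| .
\]

In case $(a)$ we may assume that $d:=\deg q\ge1$. It is shown in \cite[Section 3]{BLS} that $s_{n+1}/s_n\to1/\Phi$ locally uniformly in $\C\setminus E$. Given $V\in\mathcal P_n$, put $N=n-d+1$, and let $\tilde V\in\mathcal P_{d-1}$ interpolate $Vs_N$ at the zeros of $q$. The polynomial part of $V/q$ has degree less than $N$. So, with $\Gamma$ consisting of small circles about the zeros of $q$,
\[
c_l:=\langle V/q,p_{N+l}\rangle=-\frac1{2\pi i}\int_\Gamma\frac{\tilde V}{q}\,\frac{s_{N+l}}{s_N}\,dz,\qquad l\ge0 .
\]
It follows that $\sum_l|c_l|^2\le C|\tilde V|^2$ for large $n$.

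As $n\to\infty$, the linear map $\tilde V\mapsto(c_0,\dots,c_{d-1})$ tends to the map obtained by replacing $s_{N+l}/s_N$ with $\Phi^{-l}$. The limit is injective because $1/\Phi$ is univalent, so that $1,\Phi^{-1},\dots,\Phi^{1-d}$ form a basis modulo $q$. Therefore
\[
\|(I-\Pi_n)(V/q)\|\le C|\tilde V|\le C\|\Pi_n(V/q)\| ,
\]
and \eqref{stable} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Clearly $|\tau|=\rho_0(F)>1$. Let $\lambda=\Phi^{-1}(\tau)$. Ratio asymptotics give $k_n\asymp|p_n|$ near $\lambda$ for large $n$, so the sequence $a_n:=|F_n|k_n(\lambda)$ is tempered.

Suppose that $F$ extends holomorphically to a neighborhood of $\lambda$. Apply Theorem \ref{riesz} to $T_n:=F-\Pi_{n-1}F$ on a small closed disk about $\lambda$. It shows that $T_n/(F_np_n)$ is bounded on this disk along a subsequence. At the points of the disk that lie in $D_{|\tau|}$, however,
\[
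\frac{T_n(z)}{F_np_n(z)}\longrightarrow\sum_{i\ge0}\Big(\frac{\Phi(z)}\tau\Big)^i=\frac{\tau}{\tau-\Phi(z)} .
\]
The limit is unbounded near $\lambda$, a contradiction.
\end{proof}

\end{document}
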